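\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{On the hardest sparse graphs to pack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Graphs $G_1,\dots,G_k$ pack into $K_n$ if $K_n$ contains pairwise edge-disjoint copies of them. We prove that, for $k=O(\sqrt n)$, cliques are asymptotically the hardest graphs to pack: if $k$ cliques pack into $K_{(1-\varepsilon)n}$, then any $n$-vertex graphs with the same numbers of edges pack into $K_n$, provided none has more than $n-k$ edges. For every $1/2<\alpha<1$, this determines asymptotically how many graphs with $\alpha n$ edges can always be packed, giving the best possible form of a theorem of Bollob\'as, Kostochka and Nakprasit. It also gives the sharp threshold for the 1978 conjecture of Bollob\'as and Eldridge that any $k$ graphs with at most $n-k$ edges pack: the least $n$ from which the conjecture holds is $(1/2+o(1))k^2$.
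\end{abstract}

\section{Introduction}
Given graphs $G_1,\dots,G_k$, a \emph{packing} of them into $K_n$ is a collection of injections $V(G_i)\to[n]$ under which their edge sets have pairwise disjoint images. Already for $k=2$, deciding whether a packing exists includes the Hamilton cycle problem. Research has therefore concentrated on sufficient conditions, the simplest of which involve only the numbers of edges.

Sauer and Spencer~\cite{ss} and Bollob\'as and Eldridge~\cite{be} showed that any two graphs with $n$ vertices and at most $n-2$ edges pack into $K_n$. The following extension to more graphs dates from the same time.

\begin{conj}[Bollob\'as and Eldridge~\cite{be}]\label{conj}
If $G_1,\dots,G_k$ are graphs on $n$ vertices with at most $n-k$ edges each, then they pack into $K_n$.
\end{conj}

Kheddouci, Marshall, Sacl\'e and Wo\'zniak~\cite{kmsw} proved the case $k=3$, and we know of no published proof for any $k\ge4$. \.Zak~\cite{zak} packed $k$ copies of a single graph with at most $n-2(k-1)^3$ edges. The closest result to ours is due to Bollob\'as, Kostochka and Nakprasit~\cite{bkn}, who built on work of Brandt~\cite{brandt}. They showed that, for fixed $1/2\le\alpha<1$ and large $n$, about $\sqrt n/4$ arbitrary graphs with at most $\alpha n$ edges can be packed into $K_n$.

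\subsection{Packing graphs of prescribed sizes}
We study the general problem behind these results: for which $m_1,\dots,m_k$ do all graphs with $m_1,\dots,m_k$ edges pack into $K_n$? There are two natural obstructions. A large star may leave too few edges at its centre for the other graphs. Also, edge-disjoint cliques share at most one vertex, so many large cliques need a lot of room. Our main result says that, for $k=O(\sqrt n)$, there is asymptotically no other obstruction.

\begin{thm}\label{main}
Given $\varepsilon>0$ and $C\ge1$, there is an $n_0$ such that the following holds whenever $n\ge n_0$ and $k\le C\sqrt n$. Suppose that $K_{r_1},\dots,K_{r_k}$ pack into $K_{\lfloor(1-\varepsilon)n\rfloor}$. Then any graphs $G_1,\dots,G_k$ on $n$ vertices with
$$e(G_i)\le\min\left\{\binom{r_i}{2},\,n-k\right\}\quad\text{for all }i$$
pack into $K_n$.
\end{thm}

Nothing is assumed about the degrees or the structure of the $G_i$. The term $n-k$ cannot be increased (Proposition~\ref{star}), and some upper bound on $k$ is necessary (Proposition~\ref{random}).

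Our starting point is an argument of Balogh, Kostochka and Treglown~\cite{bkt}, who found the number of edges that forces a perfect $K_r$-packing in a graph of given minimum degree. In the complement, their two extremal examples are also built from a clique and a star. To show that nothing is worse, they use Tur\'an's theorem to find an independent set, choose it to have large degree sum, delete it, and compare the number of remaining edges with the threshold for the smaller problem. In Lemma~\ref{blocks} we iterate a weighted form of this step, deleting a blown-up independent set with a large sum of \emph{squared} degrees. This cuts an arbitrary graph into bounded unions of cliques at asymptotically no cost.

We then show that these unions can imitate any given packing of cliques. Together the two steps deal with the dense parts of the $G_i$ (Section~\ref{secdense}). The remaining vertices are placed in Section~\ref{secmain}. There we embed greedily and finish with Hall's theorem on an independent set of low-degree vertices, a well-known strategy used for example in~\cite{ay,gz}.

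\subsection{Packing graphs of equal size}
Let $m(n,k)$ be the largest $m\le\binom n2$ such that any $k$ graphs with $n$ vertices and at most $m$ edges pack into $K_n$. For $c>0$ define
$$\kappa(c):=\min_{j\in\mathbb N}\frac{c^2+j(j+1)}{2jc}.$$
The $j$th term is smallest when $j(j-1)\le c^2\le j(j+1)$, and it is strictly decreasing in this range. So $\kappa$ is continuous and strictly decreasing. Further, $\kappa(\sqrt2)=\sqrt2$ and $\kappa(c)\to1$ as $c\to\infty$.

\begin{thm}\label{curve}
Let $c\ge\sqrt2$ be fixed and $k=(c+o(1))\sqrt n$. Then $m(n,k)=(\kappa(c)^2/2+o(1))n$.
\end{thm}

Equivalently, for $1/2<\alpha<1$, the largest number of graphs with $\alpha n$ edges that always pack is $(c+o(1))\sqrt n$, where $\kappa(c)^2=2\alpha$. For instance, $c=\sqrt6$ when $\alpha=3/4$.

Conjecture~\ref{conj} needs a lower bound on $n$, since ten copies of $K_7$ do not pack into $K_{31}$ (see Section~\ref{secex}). Let $n(k)$ be the least integer such that the conjecture holds for $k$ graphs whenever $n\ge n(k)$.

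\begin{thm}\label{threshold}
Let $c<\sqrt2$ be fixed. If $n$ is sufficiently large and $2\le k\le c\sqrt n$, then $m(n,k)=n-k$. Moreover, $n(k)$ exists for every $k$, and $n(k)=(1/2+o(1))k^2$.
\end{thm}

Section~\ref{secex} contains the extremal examples and derives Theorems~\ref{curve} and~\ref{threshold} from Theorem~\ref{main}.

Throughout, the vertices of the host complete graph are called \emph{positions}. We write $x\ll y$ to mean that $x$ is sufficiently small in terms of $y$. We use McDiarmid's inequality~\cite{mcd}: if $f$ is a function of independent random variables, and changing the $i$th variable changes $f$ by at most $c_i$, then $\Prob(|f-\E f|\ge x)\le2\exp(-2x^2/\sum c_i^2)$.

\section{Extremal examples and graphs of equal size}\label{secex}
\subsection{Stars and cliques}
The first example is well known.

\begin{prop}\label{star}
If $2\le k\le n/2$ then $m(n,k)\le n-k$.
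\end{prop}
\begin{proof}
Let $G_1$ contain a star with $n-k+1$ edges and no other edges. Let $G_2,\dots,G_k$ have $\lceil n/2\rceil$ edges and no isolated vertices. In a packing, the position of the centre of the star would meet at least $n$ edges.
\end{proof}

The second is a form of Johnson's bound for constant weight codes~\cite{johnson}.

\begin{prop}\label{johnson}
If $k$ copies of $K_r$ pack into $K_n$, then $2jkr\le k(k-1)+j(j+1)n$ for all $j\in\mathbb N$. In particular, $r\le\kappa(k/\sqrt n)\sqrt n$.
\end{prop}
\begin{proof}
Suppose that position $x$ lies in $d_x$ of the cliques. Then $\sum d_x=kr$ and $\sum d_x(d_x-1)\le k(k-1)$. Now sum the inequality
\begin{equation}\label{integer}
d_x(d_x-1)\ge2jd_x-j(j+1),
\end{equation}
which is a rearrangement of $(d_x-j)(d_x-j-1)\ge0$.
\end{proof}

Taking $j=2$ shows that ten copies of $K_7$, a graph with $31-10$ edges, do not pack into $K_{31}$.

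To see that Proposition~\ref{johnson} is asymptotically tight we use Wilson's theorem~\cite{wilson}: for fixed $q\ge2$ and all large $v\equiv1\pmod{q(q-1)}$, the edges of $K_v$ decompose into copies of $K_q$.

\begin{prop}\label{cliques}
Let $c>0$ be fixed and $k=(c+o(1))\sqrt n$. Then $k$ copies of $K_r$ pack into $K_N$ for some $r\ge(\kappa(c)-o(1))\sqrt n$ and $N\le(1+o(1))n$.
\end{prop}
\begin{proof}
If $c\le\sqrt2$, give every pair of cliques its own common position, and give each clique $\lfloor(1/c-c/2)\sqrt n\rfloor$ further positions of its own.

Otherwise, choose $j\ge2$ and $p\in[0,1]$ such that
$$\frac{1-p}{j(j-1)}+\frac p{j(j+1)}=\frac1{c^2}.$$
Fix $h>j+1$ so that $K_h$ decomposes both into copies of $K_j$ and into copies of $K_{j+1}$. Decompose $K_v$ into copies of $K_h$, where $k\le v\le k+h^2$. Independently decompose each $K_h$ further, into copies of $K_{j+1}$ with probability $p$ and into copies of $K_j$ otherwise. Call the resulting cliques \emph{lines}. By McDiarmid's inequality, with high probability there are $N=(1+o(1))n$ lines and each vertex of $K_v$ lies on $(1+o(1))d$ lines, where $d$ is the common expectation.

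Take the lines as positions. For each vertex of $K_v$, form the clique consisting of the lines through it. Any two of these $v$ cliques share exactly one position, and equality holds in (\ref{integer}) at every position. Hence $(1+o(1))2jvd=v(v-1)+j(j+1)N$, which gives $d\ge(\kappa(c)-o(1))\sqrt n$.
\end{proof}

\subsection{Proof of Theorems~\ref{curve} and~\ref{threshold}}
Fix $c>0$ and $\alpha<\kappa(c)^2/2$. By continuity there is an $\varepsilon>0$ with $(1-2\varepsilon)\kappa(c/\sqrt{1-2\varepsilon})^2>2\alpha$. Apply Proposition~\ref{cliques} with $(1-2\varepsilon)n$ in place of $n$. For large $n$, it packs $\lfloor c\sqrt n\rfloor$ cliques, each with at least $\alpha n$ edges, into $K_{\lfloor(1-\varepsilon)n\rfloor}$. So Theorem~\ref{main} gives
\begin{equation}\label{lower}
m(n,k)\ge\min\{\lfloor\alpha n\rfloor,\,n-k\}\quad\text{for all }k\le c\sqrt n.
\end{equation}
Since $\kappa$ is continuous, this proves the lower bound in Theorem~\ref{curve}. The upper bound follows from Proposition~\ref{johnson}.

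When $c<\sqrt2$ we may take $\alpha=1$ in (\ref{lower}), so $m(n,k)=n-k$ by Proposition~\ref{star}. Thus $n(k)$ exists and is at most $(1/2+o(1))k^2$. When $c>\sqrt2$ we have $\kappa(c)^2/2<1$, so Theorem~\ref{curve} shows that $n(k)>\lfloor k^2/c^2\rfloor$ for large $k$.\qed

\section{Graphs with few vertices}\label{secdense}
The heart of Theorem~\ref{main} is the case when each graph has $O(\sqrt n)$ vertices. It will be important that $\gamma$ below does not depend on $A$.

\begin{thm}\label{dense}
Given $\varepsilon>0$ and $C\ge1$, there is a $\gamma>0$ such that the following holds for every $A\ge1$ and all sufficiently large $n$. Suppose that $k\le C\sqrt n$ and that $K_{r_1},\dots,K_{r_k}$ pack into $K_{\lfloor(1-\varepsilon)n\rfloor}$. Then any graphs $F_1,\dots,F_k$ with $|F_i|\le A\sqrt n$ and $e(F_i)\le\min\{\binom{r_i}2,n\}$ pack into $K_{\lfloor(1-\gamma)n\rfloor}$.
\end{thm}

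\subsection{Preliminaries}
We need two results about hypergraphs. The second extends a theorem of Pippenger and Spencer~\cite{ps}.

\begin{thm}[Erd\H os~\cite{erdos}]\label{erdos}
Let $q,\ell\in\mathbb N$ and $\rho>0$. If $U$ is a sufficiently large finite set, then every subset of $U^q$ of size at least $\rho|U|^q$ contains a product $X_1\times\dots\times X_q$ with $|X_j|=\ell$ for all $j$.
\end{thm}

\begin{thm}[Kahn~\cite{kahn}]\label{kahn}
Given $R\in\mathbb N$ and $\zeta>0$, there is a $\nu>0$ such that the following holds for all large $D$. Suppose that a hypergraph has edges of size at most $R$, that each vertex lies in at most $D$ edges, and that each pair of vertices lies in at most $\nu D$ edges. Then its edges can be partitioned into at most $(1+\zeta)D$ matchings.
\end{thm}

\begin{fact}\label{matching}
Given $R\in\mathbb N$ and $\zeta>0$, there is a $\nu>0$ such that the following holds. Let $w$ and $f$ be non-negative functions on the edges of a finite hypergraph whose edges are non-empty and have size at most $R$. Suppose that the edges containing any vertex have total $w$-weight at most $1$, and those containing any two vertices have total $w$-weight at most $\nu$. Then some matching $M$ satisfies $\sum_{e\in M}f(e)\ge(1-\zeta)\sum_ew(e)f(e)$.
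\end{fact}
\begin{proof}
For a very large $D$, replace each edge $e$ by $\lfloor Dw(e)\rfloor$ copies, adding a new vertex to each copy. Apply Theorem~\ref{kahn} with $R+1$ and $\zeta/2$, and take the matching on which the sum of $f$ is largest.
\end{proof}

\subsection{Cutting a graph into blocks}
A \emph{$(t,\Lambda)$-block} in a graph is a vertex set which can be divided into at most $t$ parts, so that there are no edges between different parts and the squares of the sizes of the parts sum to at most $\Lambda^2$.

A clique $K_r$ needs at least $r/\Lambda$ blocks to cover it. The next lemma shows that a graph with the same number of edges needs hardly any more. Its proof uses the random ordering argument behind the Caro--Wei form of Tur\'an's theorem (see~\cite{as}).

\begin{lemma}\label{blocks}
For every $0<\beta<1/10$ there is a $t\in\mathbb N$ such that, for every $\Lambda_0$, there is an $N_0$ with the following property. Let $\sqrt t/\beta\le\Lambda\le\Lambda_0$ and let $F$ be any graph. Then all but at most $N_0$ vertices of $F$ can be partitioned into at most
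$$\frac{\sqrt{2e(F)+\beta|F|^2}}{(1-5\beta)\Lambda}$$
$(t,\Lambda)$-blocks.
\end{lemma}
\begin{proof}
Choose $t$ with $(1-\beta)^t\le\beta$, and let $N_0$ be large. For $U\subseteq V(F)$ set
$$\Phi(U):=\sqrt{2e(F[U])+\beta|U|^2}.$$
It is enough to show that, whenever $N:=|U|>N_0$, there is a block $Z\subseteq U$ with
\begin{equation}\label{drop}
\Phi(U\setminus Z)\le\Phi(U)-(1-5\beta)\Lambda.
\end{equation}
Write $\Phi:=\Phi(U)$ and $\omega(u):=d_{F[U]}(u)+\beta N$. Then $\beta N\le\omega(u)\le2N$ and $\sum_{u\in U}\omega(u)=\Phi^2\ge\beta N^2$.

Pick $x_1,\dots,x_t\in U$ independently and uniformly. Call an index $j$ \emph{new} if $x_j$ is neither equal nor adjacent to any of $x_1,\dots,x_{j-1}$. Let $X$ be the sum of $\omega(x_j)^2$ over the new indices, and put $p_u:=\min\{1,\omega(u)/N\}\ge\beta$. Since $\beta N\ge1$, the probability that $j$ is new, given $x_j=u$, is at least $(1-p_u)^{j-1}$. Hence
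$$\E X\ge\sum_{u\in U}\frac{\omega(u)^2}N\cdot\frac{1-(1-p_u)^t}{p_u}\ge(1-\beta)\Phi^2.$$
As $X\le4tN^2\le4t\Phi^2/\beta$, we have $X\ge(1-2\beta)\Phi^2$ with probability at least $\beta^2/(4t)$.

Round each $\omega(u)$ down to a multiple $\omega'(u)$ of $\beta^2N$. Then $\omega'(u)\ge(1-\beta)\omega(u)$, and $\omega'$ takes at most $2/\beta^2+1$ values. Apply the pigeonhole principle to the set of new indices and their rounded weights. This gives $q\le t$ and numbers $\omega_1,\dots,\omega_q$ with
$$\Omega:=(\omega_1^2+\dots+\omega_q^2)^{1/2}\ge(1-3\beta)\Phi$$
such that at least $\rho N^q$ tuples $(y_1,\dots,y_q)$ of distinct, pairwise non-adjacent vertices of $U$ satisfy $\omega'(y_j)=\omega_j$ for all $j$. Here $\rho>0$ depends only on $\beta$. By Theorem~\ref{erdos} there are disjoint sets $X_1,\dots,X_q\subseteq U$ of size $\lceil\Lambda_0\rceil$, with no edges between different sets, such that $\omega\ge\omega_j$ on $X_j$.

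Form $Z$ by taking $\lfloor\Lambda\omega_j/\Omega\rfloor$ vertices from each $X_j$. Then $Z$ is a $(t,\Lambda)$-block and
$$\sum_{u\in Z}\omega(u)\ge\Lambda\Omega-\sum_j\omega_j\ge(\Lambda-\sqrt t)\Omega\ge(1-4\beta)\Lambda\Phi.$$
Finally,
$$\Phi^2-\Phi(U\setminus Z)^2=2\sum_{u\in Z}\omega(u)-2e(F[Z])-\beta|Z|^2\ge2(1-4\beta)\Lambda\Phi-2t\Lambda^2.$$
The left-hand side is at most $2\Phi(\Phi-\Phi(U\setminus Z))$, and $\Phi\ge\sqrt\beta N_0$ is large. This yields (\ref{drop}).
\end{proof}

\subsection{Proof of Theorem~\ref{dense}}
Choose $\mu\ll\varepsilon,1/C$ and set $\gamma:=\mu/2$. Given $A$, choose $\beta\ll\mu,1/A$, and let $t$ be given by Lemma~\ref{blocks}. Then choose $L$ and $n$ with $1/n\ll1/L\ll\beta,1/t$. Fix a prime $g$ with $\sqrt n/L\le g\le2\sqrt n/L$, and put $T:=\lfloor(1-\mu)n/g^2\rfloor$. Then
$$L^2/5\le T\le L^2\quad\text{and}\quad(1-2\mu)n\le g^2T\le(1-\mu)n.$$

By shrinking the cliques we may assume that $r_i\le\sqrt{2n}+2$ for all $i$. Define the \emph{type} $s_i$ of $F_i$ to be the least multiple of $\mu\sqrt n$ which is at least $r_i+\mu\sqrt n$. So $s_i\le(\sqrt2+3\mu)\sqrt n$, and at most $2/\mu$ types occur.

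Add at most $3\mu\sqrt n$ dummy graphs, with no vertices and with $r_i=0$, and assign types to them so that the number of graphs of each occurring type is a multiple of $g$ and is at least $\mu^2\sqrt n$. Divide the graphs into $h\le2CL$ \emph{groups}, each consisting of $g$ graphs of the same type. Each occurring type then has at least $\mu^2L/2$ groups. If group $a$ has type $s$, set $\Lambda_a:=s/g$. Note that
\begin{equation}\label{Lambda}
\mu L/2\le\Lambda_a\le2L\quad\text{and}\quad\frac{\Lambda_a^2}T\le\frac{(\sqrt2+3\mu)^2}{1-2\mu}\le2+2\sqrt\mu.
\end{equation}

The packing of the cliques enters the proof only through the following claim.

\begin{claim}\label{randomset}
There is a random set $S$ of indices of graphs, always of size at most $R:=\lceil C^2/\mu\rceil$, such that for all $i\ne j$,
$$\Prob(i\in S)=\frac{s_i}{g^2T}\quad\text{and}\quad\Prob(i,j\in S)\le\frac{1-\mu}{g^2T}.$$
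\end{claim}
\begin{proof}
For each position $x$ in the packing of the cliques, let $S_x$ be the set of indices of the cliques containing $x$. Each pair of indices lies in at most one $S_x$, so $\sum|S_x|(|S_x|-1)\le k^2$. Hence the sets $S_x$ with more than $R$ elements have total size at most $\mu n$. Discard them, and give each remaining $S_x$ weight $1-\mu$.

Next, for each $i$, add the set $\{i\}$ with the weight needed to bring the total weight of the sets containing $i$ up to $s_i$. The total added weight is at most $\sum(s_i-r_i)+\mu\sum r_i+\mu n\le11C\mu n$. So the total weight is now at most $(1-\varepsilon+11C\mu)n\le g^2T$. Add the empty set to make it exactly $g^2T$, and choose $S$ with probability proportional to weight.
\end{proof}

We will show that any choice of one block per group can be packed efficiently.

\begin{claim}\label{team}
For each $a\in[h]$, let $F'_a$ be a disjoint union of at most $t$ cliques, the squares of whose orders sum to at most $\Lambda_a^2$. Then $F'_1,\dots,F'_h$ can be packed using at most $(1+\mu/4)T$ positions.
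\end{claim}

Assume this for now. Since $\beta\ll\mu,1/A$, we have $\sqrt{2e(F_i)+\beta|F_i|^2}\le(1-5\beta)s_i$ for every $i$. So by Lemma~\ref{blocks} with $\Lambda_0=2L$, all but at most $N_0$ vertices of each graph in group $a$ can be partitioned into at most $g$ $(t,\Lambda_a)$-blocks.

Label the graphs in group $a$ by the pairs $(a,x)$ with $x\in\mathbb Z_g$. For $u,v\in\mathbb Z_g$, call $\{(a,ua+v):a\in[h]\}$ a \emph{team}. Every graph lies in exactly $g$ of the $g^2$ teams. As $g>h$ is prime, two graphs lie in at most one common team. Assign the blocks of each graph to distinct teams containing that graph. Use Claim~\ref{team} to pack the blocks assigned to each team, on a separate set of positions for each team. Give each vertex lying in no block a new position of its own.

If two graphs both use an edge $xy$, then $x$ and $y$ are positions of their unique common team. So both graphs use $xy$ within their blocks for that team, which is impossible. We therefore have a packing. The number of positions is at most $(1+\mu/4)g^2T+N_0k\le(1-\gamma)n$. It remains to prove Claim~\ref{team}.

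\subsection{Proof of Claim~\ref{team}}
In this subsection, implicit constants depend only on $C$, $\mu$ and $t$. There are $O(L)$ cliques in the graphs $F'_a$, with $O(T)$ vertices in total. Set aside the cliques of order less than $\sqrt L$. They contain $O(L^{3/2})$ vertices. For each remaining clique $Q$ of $F'_a$ put $\lambda_Q:=|Q|/\Lambda_a$. The numbers $\lambda_Q^2$ sum to at most $1$ in each $F'_a$.

We generate a random list of cliques, which describes the contents of a typical position.
\begin{itemize}
\item[(1)] Sample $S$ as in Claim~\ref{randomset}. Independently for each $i\in S$, choose a uniformly random group $a$ of type $s_i$. Then list at most one clique of $F'_a$, choosing $Q$ with probability $\lambda_Q^2$.
\item[(2)] Independently of all else, list each clique $Q$ of each $F'_a$ with probability $(\lambda_Q-\lambda_Q^2)\Lambda_a/T$.
\end{itemize}
Let $Y_Q$ be the number of times $Q$ is listed. There are $g$ times as many graphs as groups of each type. So the expected contribution of (1) to $Y_Q$ is $\lambda_Q^2\Lambda_a/T$, and
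\begin{equation}\label{first}
\E Y_Q=\lambda_Q\Lambda_a/T=|Q|/T.
\end{equation}

Now consider distinct cliques $Q$ of $F'_a$ and $Q'$ of $F'_b$, and let $z:=\lambda_Q\lambda_{Q'}$. By Claim~\ref{randomset}, pairs of entries which both come from (1) contribute at most $(1-\mu)z^2/T$ to $\E(Y_QY_{Q'})$. By independence, all other pairs contribute $(z-z^2)\Lambda_a\Lambda_b/T^2$. Thus (\ref{Lambda}) gives the key inequality
\begin{equation}\label{second}
T\,\E(Y_QY_{Q'})\le(1-\mu)z^2+(2+2\sqrt\mu)(z-z^2)=1-\big(1-(1+\sqrt\mu)z\big)^2\le1.
\end{equation}

Conditional on $S$, the list is produced by independent trials, each giving at most one entry. Moreover, the conditional expectation of each $Y_Q$ is at most $2R/(\mu^2L)+\Lambda_a/T=O(1/L)$. So for $q\le3$ and any cliques $Q_1,\dots,Q_q$, not necessarily distinct,
\begin{equation}\label{third}
\E(\text{number of ways to choose $q$ different entries equal to }Q_1,\dots,Q_q)=O(L^{-q}).
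\end{equation}
It follows that the length $Y$ of the list satisfies $\E Y^2=O(1)$. Also, the probability that two entries belong to the same $F'_a$ is $O(ht^2/L^2)=O(1/L)$.

Call the list \emph{valid} if $Y\le R'$ and no two entries belong to the same $F'_a$. Here $R'=O(1)$ is chosen large enough that
\begin{equation}\label{valid}
\E(Y\mathbf 1_{\text{not valid}})\le\E Y^2/R'+O(R'/L)\le\mu/16.
\end{equation}

Define a hypergraph whose ground set consists of $T$ positions, the vertices of the cliques, and the unordered pairs of cliques. From a valid list, form a random edge consisting of a uniformly random position, a uniformly random vertex of each listed clique, and all pairs of listed cliques. These choices are made independently. Let $w(e)$ be $T$ times the probability that the list is valid and produces $e$. All edges have size $O(1)$.

The total weight at any element is at most $1$. This is clear for a position, and follows from (\ref{first}) for a vertex and from (\ref{second}) for a pair of cliques. The total weight at two distinct elements is bounded as follows.
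\begin{itemize}
\item It is $0$ for two positions, and for two vertices of the same clique.
\item It is at most $1/T$ for a position and any other element.
\item It is at most $1/|Q|\le L^{-1/2}$, by (\ref{second}), for a vertex of $Q$ together with a vertex of another clique or a pair containing $Q$.
\item In all other cases three distinct cliques must be listed, so it is $O(T/L^3)=O(1/L)$ by (\ref{third}).
\end{itemize}

Let $f(e)$ be the number of clique vertices in $e$. By (\ref{first}) and (\ref{valid}),
$$\sum_ew(e)f(e)\ge\sum_Q|Q|-\mu T/16.$$
Since $\sum_Q|Q|=O(T)$ and $L$ is large, Fact~\ref{matching} provides a matching that covers all but at most $\mu T/8$ of the clique vertices.

Put each covered vertex at the position in its matching edge. No position receives two vertices of the same $F'_a$, and no two cliques share two positions. Give every uncovered or set-aside vertex a new position of its own. The result is a packing on at most $T+\mu T/8+O(L^{3/2})\le(1+\mu/4)T$ positions. This proves Claim~\ref{team}, and hence Theorem~\ref{dense}.\qed

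\section{Proof of Theorem~\ref{main}}\label{secmain}
\subsection{Preliminaries}
Write $\tau(G)$ for the number of components of $G$ that are trees, including isolated vertices. A leaf is \emph{attached} to its neighbour.

\begin{lemma}\label{sparse}
Let $G$ be a graph with $n$ vertices and at most $n$ edges.
\begin{itemize}
\item[(i)] $\tau(G)\ge n-e(G)$.
\item[(ii)] Every subgraph of $G$ has minimum degree at most $\sqrt{2\tau(G)}+2$.
\item[(iii)] If at most $n/2$ leaves are attached to a vertex $w$, then $d(w)\le5n/6$.
\item[(iv)] If $\ell$ leaves are attached to the vertices of a set $W$, then at least $(n-\ell)/3-|W|$ vertices outside $W$ have degree at most $2$ and no neighbour in $W$.
\end{itemize}
\end{lemma}
\begin{proof}
The non-negative numbers $e(Q)-|Q|$, over the components $Q$ which are not trees, sum to $e(G)-n+\tau(G)$. This gives (i).

A non-empty subgraph $Q'$ of a connected graph $Q$ satisfies $e(Q')-|Q'|\le e(Q)-|Q|$. So every subgraph $G'$ of $G$ has $e(G')-|G'|\le\tau(G)$. If $G'$ has minimum degree $d\ge2$, then $(d-2)^2\le(d-2)|G'|\le2\tau(G)$. This proves (ii).

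If $\ell$ leaves are attached to $w$, summing the degrees of $w$ and its neighbours gives $3d(w)-\ell\le2n$. This proves (iii).

For (iv), note that $\sum_{u\notin W}(d(u)+|N(u)\cap W|)\le2n$. A leaf attached to $W$ contributes $2$ to this sum. Any other vertex outside $W$ contributes at least $3$, unless it is one of the $x$ vertices we wish to count. Hence $3(n-|W|-x)-\ell\le2n$.
\end{proof}

Let $\gamma$ be given by Theorem~\ref{dense}, set $\eta:=10^{-7}C^{-2}$, and choose constants with
$$1/n\ll\delta\ll1/B\ll\eta,\gamma.$$

For each $i$, let $v_i$ be a vertex of $G_i$ with the most leaves attached. By Lemma~\ref{sparse}(iii), all other vertices have degree at most $5n/6$. By Lemma~\ref{sparse}(i), we can choose $k-1$ tree components not containing $v_i$. In each of them pick a vertex of degree at most $1$. Call these $k-1$ vertices the \emph{tips} of $G_i$, and let $U_i$ consist of the tips and their neighbours.

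We will repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Let $J\subseteq V(G_i)\setminus U_i$ be an independent set of vertices of degree at most $2$. Then $J$ extends to such a set $I$ with $|I|\ge n/10$.
\end{itemize}
Indeed, by Lemma~\ref{sparse}(iv) with $W=\emptyset$, at least $n/3-2k$ vertices outside $U_i$ have degree at most $2$. Any maximal independent set among them contains at least a third of them.

Call $G_i$ \emph{special} if $\tau(G_i)<\eta n$ and at least $200C\sqrt n$ leaves are attached to $v_i$. Otherwise call it \emph{ordinary}. Relabel so that the ordinary graphs come first. An ordinary graph has maximum degree at most $(1-\eta)n$: either it has at least $\eta n$ components, or Lemma~\ref{sparse}(iii) applies to all its vertices.

Let $G_i$ be ordinary. A vertex of $G_i$ is \emph{heavy} if its degree exceeds $B\sqrt n$. The \emph{core} of $G_i$ is the set of vertices left after repeatedly deleting vertices of degree less than $\delta\sqrt n$. It meets no tree component. Let $W_i$ consist of the core and the heavy vertices, so $|W_i|\le2\sqrt n/\delta$.

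\begin{claim}\label{flexible}
If $G_i$ is ordinary, then there is an independent set $J\subseteq V(G_i)\setminus U_i$ of $\lceil n^{2/3}\rceil$ vertices, each having degree at most $2$ and no neighbour in $W_i$.
\end{claim}
\begin{proof}
Since $|U_i|\le2k$, it suffices to find $\delta^2n/5$ vertices of degree at most $2$ with no neighbour in $W_i$. There are at most $2\sqrt n/B$ heavy vertices. So if $\tau(G_i)\ge\delta^2n/4$, we can take a leaf or isolated vertex from each tree component with no heavy vertex.

Otherwise the core is empty by Lemma~\ref{sparse}(ii). As $G_i$ is ordinary and $\tau(G_i)<\eta n$, at most $(2\sqrt n/B)\cdot200C\sqrt n\le n/2$ leaves are attached to $W_i$. Now apply Lemma~\ref{sparse}(iv).
\end{proof}

\subsection{The initial placement}
At any stage, the \emph{load} of a position is the sum of the degrees of the vertices placed there, each degree being taken in the whole of the relevant $G_i$. The total load never exceeds $2kn\le2Cn^{3/2}$.

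By Theorem~\ref{dense} with $A=2/\delta$, we can pack the graphs $G_i[W_i]$, for ordinary $G_i$, using at most $(1-\gamma)n$ positions. Splitting the vertices at one position among several new positions preserves a packing. We use this twice.

First, move each heavy vertex to a new position, called its \emph{private} position. Second, split the vertices remaining at each old position into as few sets as possible, each of load at most $B\sqrt n$. At most one of these sets has load at most $B\sqrt n/2$. In total we add at most $6Cn/B\le\gamma n-k$ positions.

We can therefore reserve a distinct empty position $p_j\in[n]$ for each special graph $G_j$. Let $P$ be the set of reserved positions. If there is an ordinary graph, then $|P|\le k-1$.

We now complete the embeddings of $G_1,\dots,G_k$ in turn, obeying two rules.
\begin{itemize}
\item[(R1)] From now on, a vertex of degree at least $3$ is placed only at a position of current load at most $B\sqrt n$.
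\item[(R2)] If $G_j$ is special and $i<j$, then $G_i$ places a tip at $p_j$. The neighbour of this tip, if any, is placed neither in $P$ nor at the private position of another vertex.
\end{itemize}
By (R1), if $\Delta_x$ is the largest degree of a vertex at position $x$, then
\begin{equation}\label{load}
\text{the load of $x$ is at most }B\sqrt n+\Delta_x+2k.
\end{equation}

During the turn of $G_i$, let $H$ be the graph on $[n]$ formed by those edges of the other graphs which have both ends placed. This includes edges from the initial placement of later graphs. Our task is to embed $G_i$ avoiding $H$. A position is \emph{free} if no vertex of $G_i$ has been placed there.

We always keep a set $I$ as in $(*)$ until last. Once all other vertices are placed, say that $u\in I$ \emph{fits} a free position $x$ if no neighbour of $u$ is placed in $N_H(x)$.

\begin{fact}\label{hall}
Suppose that all neighbours of vertices in $I$ are at positions of $H$-degree at most $D$, and that at least $2D$ vertices of $I$ fit each free position. Then the embedding of $G_i$ can be completed.
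\end{fact}
\begin{proof}
There are $|I|$ free positions, and each vertex of $I$ fits all but at most $2D$ of them. So Hall's condition holds for subsets of $I$ of size at most $|I|-2D$. Any larger subset contains a vertex fitting any given free position. Thus $I$ can be matched to the free positions so that each vertex fits its position. This suffices because $I$ is independent.
\end{proof}

\subsection{Case 1: $G_i$ is ordinary}
So far, only vertices of ordinary graphs have been placed. By (R1) and (\ref{load}):
\begin{itemize}
\item the private positions of the heavy vertices of $G_i$ have $H$-degree at most $2k$;
\item all non-private positions have $H$-degree at most $3B\sqrt n$;
\item $\Delta(H)\le(1-3\eta/4)n$.
\end{itemize}
Take $J$ from Claim~\ref{flexible} and extend it to a set $I$ by $(*)$.

First place distinct tips at the positions of $P$. If one of these tips has a neighbour in $W_i$, then that neighbour is heavy and is at its private position. By (R2) for the earlier graphs, the resulting edge is not in $H$.

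Next we place the remaining vertices outside $I$. Let $Z$ consist of those among them which have degree at least $\delta\sqrt n$ or have a neighbour in $J$. Then $|Z|=O(n^{2/3})$, and $Z$ contains every neighbour of $J$. Place $Z$ first, in the reverse of the order of deletion used to define the core. Then place the other vertices in any order. When a vertex $u$ is reached, its placed neighbours consist of at most $2\sqrt n/B$ heavy vertices, at most one tip in $P$, and fewer than $\delta\sqrt n$ others.

Call a position \emph{bad} for $u$ if it lies in $P$, has load more than $B\sqrt n$, or is joined in $H$ to the position of a placed neighbour of $u$. The number of bad positions is at most
$$k+\frac{2Cn}B+\frac{2\sqrt n}B\cdot2k+(\delta\sqrt n+1)\cdot3B\sqrt n\le\frac{\eta n}8.$$
At least $|I|\ge n/10$ positions are free. Place $u$ at a uniformly random free position which is not bad. This respects (R1). It also respects (R2), since private positions have load more than $B\sqrt n$.

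Fix a position $x$. While $Z$ is being placed, only $O(n^{2/3})$ positions are not free. So, whatever the earlier choices, each vertex of $Z$ has at least $3\eta n/4-\eta n/8-O(n^{2/3})\ge\eta n/2$ permitted positions outside $N_H(x)$. We can therefore couple the process with independent Bernoulli variables $\xi_w$ of mean $\eta/2$, for $w\in Z$, so that $w$ is placed outside $N_H(x)$ whenever $\xi_w=1$. The number of vertices of $J$ with no neighbour placed in $N_H(x)$ is then at least
$$f:=\sum_{u\in J}\prod_{w\in N(u)}\xi_w.$$
We have $\E f\ge\eta^2|J|/4$. Changing $\xi_w$ changes $f$ by at most $c_w:=|N(w)\cap J|$. No neighbour of $J$ is heavy, so $\sum c_w^2\le2B\sqrt n\,|J|$. McDiarmid's inequality gives
$$\Prob\big(f\le\eta^2|J|/8\big)\le2\exp\left(-\frac{\eta^4|J|}{64B\sqrt n}\right)<\frac1n.$$
Hence there is an outcome in which at least $\eta^2|J|/8\ge6B\sqrt n$ vertices of $J$ fit every free position. Fact~\ref{hall} with $D=3B\sqrt n$ completes the embedding. This last step places only vertices of degree at most $2$ outside $U_i$, so both rules still hold.

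\subsection{Case 2: $G_i$ is special}
No vertex of $G_i,\dots,G_k$ has been placed yet. By (R2), the positions $p_i,\dots,p_k$ have load at most $i-1$ and have no $H$-neighbours in $P$.

Every placed vertex of degree more than $5n/6$ is some $v_j$. It is at its private position if $G_j$ is ordinary, and at $p_j$ if $G_j$ is special (see below). So by (R2) no such vertex is placed in $N_H(p_i)$. By (\ref{load}), every position in
$$X:=N_H(p_i)\cup\{p_{i+1},\dots,p_k\}$$
has $H$-degree at most $5n/6+O(\sqrt n)$. Also $|X|\le(i-1)+(k-i)=k-1$. Place $v_i$ at $p_i$, and place distinct tips at the positions of $X$. This is where the bound $e(G_i)\le n-k$ is needed in full.

Let $I$ be a set as in $(*)$ which contains all the leaves attached to $v_i$. Call a position \emph{light} if it lies outside $P$ and has load at most $100C\sqrt n$ at the start of this turn. All but at most $n/50+k$ positions are light, and no private position is light.

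Place the neighbours of the tips in $X$ one at a time. Each goes to a free light position which is not joined in $H$ to the position of its tip. This is possible because at most $5n/6+n/50+O(\sqrt n)$ positions are excluded. These neighbours and $v_i$ lie in distinct components of $G_i$, so no other edges arise.

By Lemma~\ref{sparse}(ii), we can order the unplaced vertices outside $I$ so that each has at most $\sqrt{2\eta n}+2$ neighbours earlier in the order. Each also has at most one neighbour among the vertices already placed, and this is not a tip in $X$. Place them greedily at free light positions, avoiding $H$. The placed neighbours of the current vertex are all at positions of $H$-degree at most $100C\sqrt n$. So the number of free positions that are excluded is at most
$$(\sqrt{2\eta n}+3)\cdot100C\sqrt n+n/50+k<n/10\le|I|,$$
and the process succeeds.

Every position in $N_H(p_i)$ is occupied by a tip. Hence each of the at least $200C\sqrt n$ leaves attached to $v_i$ fits every free position. Fact~\ref{hall} with $D=100C\sqrt n$ completes the embedding, and (R1) and (R2) have been obeyed. This finishes the proof of Theorem~\ref{main}.\qed

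\section{Possible extensions of Theorem~\ref{main}}
Lines in an affine plane give a linear number of edge-disjoint cliques with $(1/2-o(1))n$ edges each. One might therefore hope to remove the bound on $k$ from Theorem~\ref{main}. This is not possible, because random graphs eventually become harder to pack than cliques. (Packings of two random graphs were studied by Bollob\'as, Janson and Scott~\cite{bjs}.)

\begin{prop}\label{random}
Let $n$ be sufficiently large, $k:=\lceil n^{2/3}\log^2n\rceil$ and $r:=\lceil0.8\sqrt n\rceil$. Then $k$ copies of $K_r$ pack into $K_{\lfloor0.9n\rfloor}$. However, there are $k$ graphs on $n$ vertices, each with at most $n/4\le\binom r2$ edges, which do not pack into $K_n$.
\end{prop}
\begin{proof}
For the first assertion, use the lines of an affine plane of prime order $q$, where $r\le q\le0.9\sqrt n$.

For the second, put $N:=\lceil n^{2/3}\rceil$ and $p:=n/(4N^2)$, and take $k$ independent random graphs $G(N,p)$. With high probability each has at most $n/4$ edges. Fix injections of their vertex sets into $[n]$, and let $y_e$ be the number of images containing the pair $e$. The average of the $y_e$ is $(1+o(1))kN^2/n^2$, which tends to infinity.

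Define the convex function $\psi$ by $\psi(x):=x-\log(1+x)$ for $x\ge0$ and $\psi(x):=0$ for $x<0$. The pair $e$ is used by at most one graph with probability
$$(1-p)^{y_e-1}(1+(y_e-1)p)\le\exp\big(-\psi((y_e-1)p)\big).$$
These events are independent. By Jensen's inequality, the injections form a packing with probability at most
$$\exp\left(-\binom n2\psi\left((1+o(1))\frac k{4n}\right)\right)\le e^{-k^2/100}.$$
There are at most $n^{Nk}=e^{o(k^2)}$ choices of injections, so with high probability no packing exists. Finally, add isolated vertices to each graph.
\end{proof}

\begin{ques}
How quickly may $k$ grow in Theorem~\ref{main}? In particular, is $m(n,k)=(1/2+o(1))n$ whenever $k/\sqrt n\to\infty$ and $k\le n^{2/3}$?
\end{ques}

Our methods do not give the lower order terms of $n(k)$. Proposition~\ref{johnson} with $r=k-2$ and $j=2$ shows that $n(k)>\binom{k-2}2+k$ for all $k\ge10$.

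\begin{ques}
Is it true that $n(k)=k^2/2+O(k)$?
\end{ques}

\begin{thebibliography}{99}
\bibitem{as} N. Alon and J.H. Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.
\bibitem{ay} N. Alon and R. Yuster, The Tur\'an number of sparse spanning graphs, \emph{J. Combin. Theory B}~{\bf103} (2013), 337--343.
\bibitem{bkt} J. Balogh, A.V. Kostochka and A. Treglown, On perfect packings in dense graphs, \emph{Electron. J. Combin.}~{\bf20} (2013), P57.
\bibitem{be} B. Bollob\'as and S.E. Eldridge, Packings of graphs and applications to computational complexity, \emph{J. Combin. Theory B}~{\bf25} (1978), 105--124.
\bibitem{bjs} B. Bollob\'as, S. Janson and A. Scott, Packing random graphs and hypergraphs, arXiv:1408.6354.
\bibitem{bkn} B. Bollob\'as, A. Kostochka and K. Nakprasit, On two conjectures on packing of graphs, \emph{Combin. Probab. Comput.}~{\bf14} (2005), 723--736.
\bibitem{brandt} S. Brandt, An extremal result for subgraphs with few edges, \emph{J. Combin. Theory B}~{\bf64} (1995), 288--299.
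\bibitem{erdos} P. Erd\H os, On extremal problems of graphs and generalized graphs, \emph{Israel J. Math.}~{\bf2} (1964), 183--190.
\bibitem{gz} A. G\"orlich and A. \.Zak, Sparse graphs of girth at least five are packable, \emph{Discrete Math.}~{\bf312} (2012), 3606--3613.
\bibitem{johnson} S.M. Johnson, A new upper bound for error-correcting codes, \emph{IRE Trans. Inform. Theory}~{\bf8} (1962), 203--207.
\bibitem{kahn} J. Kahn, Asymptotically good list-colorings, \emph{J. Combin. Theory A}~{\bf73} (1996), 1--59.
\bibitem{kmsw} H. Kheddouci, S. Marshall, J.-F. Sacl\'e and M. Wo\'zniak, On the packing of three graphs, \emph{Discrete Math.}~{\bf236} (2001), 197--225.
\bibitem{mcd} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 1989, 148--188.
\bibitem{ps} N. Pippenger and J. Spencer, Asymptotic behavior of the chromatic index for hypergraphs, \emph{J. Combin. Theory A}~{\bf51} (1989), 24--42.
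\bibitem{ss} N. Sauer and J. Spencer, Edge disjoint placement of graphs, \emph{J. Combin. Theory B}~{\bf25} (1978), 295--302.
\bibitem{wilson} R.M. Wilson, An existence theory for pairwise balanced designs III: Proof of the existence conjectures, \emph{J. Combin. Theory A}~{\bf18} (1975), 71--79.
\bibitem{zak} A. \.Zak, A note on $k$-placeable graphs, \emph{Discrete Math.}~{\bf311} (2011), 2634--2636.
\end{thebibliography}
\end{document}
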